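\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trs}{\mathrm{Tr_s}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bE}{\mathbb{E}}
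\newcommand{\cc}{\mathsf{c}}
\newcommand{\hc}{\widehat{\mathsf{c}}}

\title[A short proof of the full asymptotics of torsion forms]
{A short proof of the full asymptotics\\ of the analytic torsion forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bismut-Ma-Zhang attach flat bundles $\{F_p\}_{p\in\mathbb{N}^*}$ to the powers of a
fibrewise positive line bundle. Under their nondegeneracy condition, Q.~Ma proved that
the analytic torsion forms of $F_p$ have a full asymptotic expansion with locally
computable coefficients. We give a shorter proof. It uses one heat parametrix with
Toeplitz coefficients, valid for all times, whose error is bounded by the maximum
principle.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}

The analytic torsion of a flat bundle is a weighted product of regularized
determinants of Hodge Laplacians, due to Ray and Singer \cite{RS}. For a smooth
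fibration, Bismut-Lott \cite{BL} extended it to an even differential form on the base.

The behavior of torsion along a sequence of bundles was studied in the holomorphic
category by Bismut-Vasserot \cite{BV}. Finski \cite{Fi} obtained the full expansion in
that setting, Puchol \cite{Pu} treated the holomorphic torsion forms, and K\"ohler
\cite{Ko} computed expansions explicitly on homogeneous spaces. For flat bundles,
M\"uller \cite{Mu} found the leading term for symmetric powers on hyperbolic
$3$-manifolds. Bismut-Ma-Zhang \cite{BMZ} then constructed sequences
$\{F_p\}_{p\in\mathbb{N}^*}$ over general fibrations and computed the leading term of
their torsion forms. Q.~Ma \cite{Ma} extended this to an expansion to all orders. The
purpose of this paper is to give a simpler proof of that theorem.

\subsection{The full expansion of the torsion forms}\label{s02}

Let $\pi\colon M\to S$ be a smooth fibration with compact fibre $X$ of dimension $m$.
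Fix a horizontal bundle $T^HM$ and a metric $g^{TX}$. Let $N$ be a compact complex
manifold of dimension $n$, with a holomorphic line bundle $L$ and a holomorphic vector
bundle $\xi$. Suppose that a Lie group $G$ acts holomorphically on $(N,L,\xi)$. Given a
flat principal $G$-bundle $P_G$ and a flat vector bundle $F$ on $M$, put
\begin{equation}\label{Fp}
\mathcal{N}=P_G\times_GN\xrightarrow{\ q\ }M,\qquad
F_p=\big(P_G\times_GH^0(N,L^p\otimes\xi)\big)\otimes F.
\end{equation}
The bundle $F_p$ carries a flat connection $\nabla^{F_p}$.

We also write $L,\xi$ for the induced bundles on $\mathcal{N}$. Choose Hermitian
metrics $g^L,g^\xi$ over $\mathcal{N}$ and $g^F$ over $M$, and a fibrewise volume form
$dv_N$, such that $c_1(L,g^L)$ is positive along $N$. They define an $L^2$-metric
$g^{F_p}$. For $U\in TM$, differentiation along the flat lift of $U$ gives
\begin{equation}
\vartheta(U)=-\tfrac12(g^L)^{-1}Ug^L,\qquad
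\vartheta\in\sC^\infty(\mathcal{N},q^*T^*M).
\end{equation}
Let $\widehat\vartheta$ be the restriction of $\vartheta$ to $TX$. The
\emph{nondegeneracy condition} of \cite[Definition 9.13]{BMZ}, which we assume
throughout, is that for some $\bm{a}>0$,
\begin{equation}\label{nondeg}
|\widehat\vartheta|^2\geqslant\bm{a}\quad\text{on }\mathcal{N}.
\end{equation}

Let $\mathcal{T}_p=\mathcal{T}(T^HM,g^{TX},\nabla^{F_p},g^{F_p})$ be the Bismut-Lott
torsion form, let $o(TX)$ be the orientation line, and let $\psi_\lambda$ multiply
forms of degree $j$ on $S$ by $\lambda^j$. We call a form on $M$ \emph{locally
computable} if its value at $y$ is given by a universal formula in finite jets of
$T^HM,g^{TX},g^F$ at $y$ and of $g^L,g^\xi,dv_N$ along $q^{-1}(y)$.

\begin{theo}[{Q.~Ma \cite[Theorem 0.1]{Ma}}]\label{main}
There exist locally computable forms $W_i\in\Omega^\bullet(M,o(TX))$,
$i\in\mathbb{N}$, with the following property. For all $k,\ell\in\mathbb{N}$, as
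$p\to+\infty$,
\begin{equation}\label{expansion}
p^{-n-1}\psi_{1/\sqrt p}\,\mathcal{T}_p=\sum_{i=0}^kp^{-i}\int_XW_i+\cO(p^{-k-1})
\end{equation}
in the $\sC^\ell$ norm on every compact subset of $S$.
\end{theo}

We also recover the formula for $d\int_XW_i$ contained in \cite[Theorem 5.1]{Ma} (see
Corollary \ref{trans}). Our $W_i$ necessarily have the same fibre integrals as those of
\cite{Ma}, but we do not compare them pointwise. The other results of \cite{Ma}, on
$\Gamma$-torsion forms and on $W_1$ for reductive $G$, are not treated here.

\subsection{Main techniques}

The proofs in \cite{BMZ,Ma} follow the analytic localization method of Bismut-Lebeau
\cite{BLe}. In \cite{Ma}, the heat kernel is localized by finite propagation speed.
The Bismut-Lott Lichnerowicz formula is then rescaled, and resolvents are estimated on
weighted Sobolev spaces. This is done twice, with different rescalings and weights for
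$t\leqslant1$ and $t\geqslant1$. We replace all of these steps by the following three.
Put $\hbar=1/p$.

\subsubsection{An algebra of coefficients}
After normalization, the coefficients of the heat operator lie in the algebra generated
by Toeplitz operators, forms on $S$, and $\sqrt\hbar$ times the Clifford variables.
Supertraces on this algebra are divisible by $\hbar^m$. This accounts for all the
cancellations in \eqref{expansion}, and no limit operator is needed. Counting Clifford
degrees is Getzler's idea \cite{Ge}, used with two Clifford structures by Bismut-Zhang
\cite{BZ}. The use of Toeplitz coefficients is due to \cite{BMZ}.

\subsubsection{The maximum principle}
Condition \eqref{nondeg} makes the potential positive. The scalar maximum principle
then bounds a solution of the heat equation, with its derivatives, by the source term.
The bound is pointwise, holds for all $t>0$, and does not involve the rank of $F_p$.
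Taubes \cite{Ta} used the maximum principle in a related way for Dirac operators with
large curvature.

\subsubsection{One parametrix}
A finite Volterra series, of the classical kind \cite{Gr,BGV}, gives the heat kernel up
to $\cO((\hbar t)^ke^{-\kappa t})$ for any prescribed $k$. Its Mellin transform is
explicit, and \eqref{expansion} follows. For a fixed bundle and bounded time,
semiclassical heat parametrices were constructed by B\"ar-Pf\"affle \cite{BP}, and
Ludewig \cite{Lu} combined them with the Clifford filtration for the Witten Laplacian.
These are the closest precedents for our method. As in \cite[\S\,2.2]{Ma}, we express
exponentials of Toeplitz operators by Cauchy integrals.

\smallskip
Besides the standard theory of the heat equation on a fixed bundle, the proof of
Theorem \ref{main} has two inputs. One is the construction of the torsion form
\cite{BL}. The other is the product and trace expansion for Toeplitz operators
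\cite{MM}. No asymptotic result on torsion from \cite{BMZ,Ma} is used.

\subsection{The organization of the paper}

Section \ref{S1} recalls the torsion forms, and Section \ref{S2} treats Toeplitz
operators on $F_p$. Section \ref{S3} describes the heat operator and proves the a priori
estimate. The parametrix is built in Section \ref{S4}, and Theorem \ref{main} is proved
in Section \ref{S5}.

Since the estimates are local on $S$, we take $S$ to be an open ball in a Euclidean
space, with the data defined over a neighborhood of its closure. The forms $W_i$ will
not depend on this chart. Let $f_\alpha$ be the coordinate vector fields, $f^\alpha$ the
dual forms, and $f^H_\alpha$ the horizontal lifts. Let $e_i$ be a local orthonormal
frame of $TX$, with dual frame $e^i$. Repeated indices are summed. All estimates hold for
$p$ large, uniformly over compact subsets of $S$, with constants independent of $p$ and
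$t$. Unless otherwise stated, endomorphisms are measured in the operator norm.

\section{The analytic torsion forms}\label{S1}

In this section, we collect what we need from \cite{BL}. In \S\,\ref{s11} we write down
the basic odd operator, and in \S\,\ref{s12} we define the torsion form in the acyclic
case.

\subsection{The operator $B$}\label{s11}

Let $(F,\nabla^F)$ be any flat bundle on $M$, with a metric $g^F$. The $1$-form
$\omega=(g^F)^{-1}\nabla^Fg^F$ has self-adjoint values. The connection
$\nabla^F+\frac12\omega$ is unitary, with curvature $-\frac14\omega^2$. Let $\nabla^{TX}$
be the Euclidean connection on $TX$ determined by $(T^HM,g^{TX})$; along the fibres it is
the Levi-Civita connection. These two connections induce a unitary connection $\nabla$
on $\Lambda(T^*X)\otimes F$.

The operators $c_i=e^i\wedge-\,i_{e_i}$ and $\widehat c_i=e^i\wedge+\,i_{e_i}$
anticommute pairwise, and $-c_i^2=\widehat c_i^{\,2}=1$. Among their reduced monomials,
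only $c_1\widehat c_1\cdots c_m\widehat c_m$ has nonzero supertrace
\cite[Proposition 4.9]{BZ}. The number operator $\mathsf{N}$ of $\Lambda(T^*X)$ satisfies
$\mathsf{N}-\frac m2=\frac12c_i\widehat c_i$.

View the de Rham operator of $M$ as a superconnection $A'$ on $\Omega^\bullet(X,F)$, and
let $A''$ be its adjoint. By \cite[Propositions 3.4 and 3.7]{BL},
\[
A'=d_X+\nabla^\Omega+i_{T^H},\qquad A''=d_X^*+\nabla^{\Omega,*}-T^H\wedge,
\]
where $\nabla^\Omega$ is the horizontal Lie derivative and $T^H$ is the curvature of
$T^HM$. Put $B=\frac12(A''-A')$. We have
$d_X=e^i\wedge(\nabla_{e_i}-\frac12\omega(e_i))$ and
$d_X^*=-i_{e_i}(\nabla_{e_i}+\frac12\omega(e_i))$. The difference
$\nabla^{\Omega,*}-\nabla^\Omega$ is the logarithmic derivative of the $L^2$-metric,
namely
$f^\alpha\big(\omega(f_\alpha^H)-\frac12(L_{f^H_\alpha}g^{TX})(e_i,e_j)c_i\widehat c_j\big)$.
Hence
\begin{equation}\label{B}
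2B=-\widehat c_i\nabla_{e_i}+\tfrac12c_i\,\omega(e_i)+f^\alpha\omega(f^H_\alpha)
+k_{\alpha ij}f^\alpha c_i\widehat c_j+k'_{\alpha\beta i}f^\alpha f^\beta\widehat c_i,
\end{equation}
where the tensors $k,k'$ depend only on $T^HM$ and $g^{TX}$.

\subsection{The torsion form}\label{s12}

Suppose that $H^\bullet(X,F)=0$. Let $\varphi$ multiply forms of degree $j$ by
$(2\pi\ii)^{-j/2}$. For $t>0$, set
\begin{equation}\label{hwedge}
h^\wedge_t=\varphi\,\psi_{1/\sqrt t}\,
\Trs\Big[\tfrac12\big(\mathsf{N}-\tfrac m2\big)(1+2tB^2)e^{tB^2}\Big].
\end{equation}
This is an even form on $S$. By \cite[Theorem 3.21 and Definition 3.22]{BL},
\begin{equation}\label{torsion}
h_t^\wedge=\cO(\sqrt t)\ \text{ as }t\to0,\qquad
\mathcal{T}(T^HM,g^{TX},\nabla^F,g^F)=-\int_0^{\infty}h^\wedge_t\,\frac{dt}t.
\end{equation}
In \cite{BL}, $\mathsf{N}$ appears in place of $\mathsf{N}-\frac m2$. The difference is
a multiple of the Euler characteristic \cite[Theorem 3.15]{BL}, which vanishes here. We
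use \eqref{torsion} only for each fixed $p$.

\section{Toeplitz operators on the bundles $F_p$}\label{S2}

In \S\,\ref{s21} we state the two facts on Berezin-Toeplitz quantization that we quote.
In \S\,\ref{s22} we deduce that Toeplitz operators on $F_p$ form an algebra stable under
covariant differentiation.

\subsection{Products and traces}\label{s21}

We absorb the factor $F$ of \eqref{Fp} by replacing $\xi$ with $\xi\otimes q^*F$. In a
flat local trivialization, $F_p$ is then the fixed space $H^0(N,L^p\otimes\xi)$, and only
$g^L,g^\xi,dv_N$ vary with the point of $M$. For
$\cH\in\sC^\infty(\mathcal{N},\End(\xi))$, define the section $T_\cH$ of $\End(F_p)$ by
\begin{equation}\label{Tdef}
\langle T_\cH s,s'\rangle_{F_p}=\int_N\langle\cH s,s'\rangle\,dv_N.
\end{equation}
Thus $\|T_\cH\|\leqslant\sup|\cH|$. The product formula and the Bergman kernel expansion
\cite[Theorems 7.4.1 and 4.1.1]{MM} say that, for every $k$,
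\begin{align}
T_\cH T_{\cH'}&=\sum_{j<k}\hbar^jT_{C_j(\cH,\cH')}+\cO(\hbar^k),\qquad
C_0(\cH,\cH')=\cH\cH',\label{prod}\\
\hbar^n\,\Tr[T_\cH]&=\sum_{j<k}\hbar^j\int_N\Tr^\xi[\bm{b}_j\cH]\,dv_N+\cO(\hbar^k).
\label{trace}
\end{align}
The bidifferential operators $C_j$ along $N$ and the sections $\bm{b}_j$ depend smoothly
and locally on the metrics. The remainders are uniform in compact smooth families of
metrics and symbols (for families, see also \cite[\S\,9]{BMZ} and \cite{MZ}). In
particular, $\operatorname{rk}F_p=\cO(p^n)$.

\subsection{The algebra $\sB$}\label{s22}

From now on, $\omega$, $\nabla$ and $B$ are the objects of \S\,\ref{s11} for $F_p$.

\begin{defi}
Let $\sB$ be the set of sequences $T$ of smooth sections of $\End(F_p)$, defined for $p$
large, with the following two properties. Each iterated covariant derivative of $T$ is
bounded by some power of $p$. There are smooth symbols $\cH_j$ such that
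$T=\sum_{j<k}\hbar^jT_{\cH_j}+\cO(\hbar^k)$ for all $k$.
\end{defi}

Parts (a) and (b) below are variants of \cite[Theorem 9.27]{BMZ}.

\begin{lemma}\label{toep}
Let $U,U'$ be vector fields on $M$, and let $T\in\sB$.
\begin{enumerate}
\item[(a)] $\sB$ is an algebra containing $\hbar$ and all $T_\cH$, and $\nabla_UT\in\sB$.
\item[(b)] $\hbar\omega(U)$ belongs to $\sB$ and has leading symbol $-2\vartheta(U)$.
Moreover, $[\hbar\omega(U),T]\in\hbar\sB$ and $\hbar\omega^2(U,U')\in\sB$.
\item[(c)] If the leading symbol $\cH_0$ of $T$ is invertible, then $T^{-1}\in\sB$.
\item[(d)] $\hbar^n\Tr[T]$ has an expansion in the powers $\hbar^j$, $j\in\mathbb{N}$,
in every $\sC^\ell$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate \eqref{Tdef} along $U$ in a flat trivialization, first with $\cH=1$ and
then in general. This gives $\omega(U)=T_\rho$ and
$\omega(U)T_\cH+U(T_\cH)=T_{\rho\cH+U\cH}$, where $\rho=-2p\,\vartheta(U)+\rho'$ and
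$\rho'$ is independent of $p$. Therefore
\begin{equation}\label{derT}
\nabla_UT_\cH=T_{U\cH}+T_{\rho\cH}-\tfrac12(T_\rho T_\cH+T_\cH T_\rho).
\end{equation}
By induction, the covariant derivatives of order $\ell$ of $T_\cH$ are $\cO(p^\ell)$. So
$T_\cH\in\sB$, and $\sB$ is an algebra by \eqref{prod}. As $\vartheta(U)$ is scalar, the
terms of order $p$ in \eqref{derT} cancel. Hence $\nabla_UT_\cH\in\sB$.

For general $T$, put $E=T-\sum_{j<k}\hbar^jT_{\cH_j}$. Then $E=\cO(\hbar^k)$, and
$\nabla_U\nabla_UE=\cO(p^r)$ with $r$ independent of $k$. Apply Taylor's formula in a
parallel frame along an integral curve of $U$, with step $\hbar^{(k+r)/2}$. It gives
$\nabla_UE=\cO(\hbar^{(k-r)/2})$. Since $k$ is arbitrary, the expansion of $T$ can be
differentiated term by term. This proves (a).

An element of $\sB$ with zero leading symbol lies in $\hbar\sB$. So (b) follows from
$\omega(U)=T_\rho$ and \eqref{prod}.

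For (c), write $TT_{\cH_0^{-1}}=1-\hbar E$ with $E\in\sB$. The Neumann series gives the
expansion of $T^{-1}$, and $\nabla T^{-1}=-T^{-1}(\nabla T)T^{-1}$ bounds its
derivatives.

Finally, $\hbar^n\Tr[T]$ has a uniform expansion by \eqref{trace}. So do all its
derivatives, because $U\Tr[T]=\Tr[\nabla_UT]$. This gives (d).
\end{proof}

In each of these operations, the symbols of the result are obtained from those of the
input by local formulas. The lemma also applies with $M$ replaced by
$M\times\mathcal{C}$, where $\mathcal{C}$ is a circle of parameters. Integration over
$\mathcal{C}$ then preserves $\sB$.

\section{The heat operator and the maximum principle}\label{S3}

In \S\,\ref{s31} we adjoin the odd variables to $\sB$. In \S\,\ref{s32} we show that the
normalized operator $-B^2$ is a Schr\"odinger operator with positive potential, up to a
small perturbation. In \S\,\ref{s33} we derive the a priori estimate.

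\subsection{The algebra $\sA$}\label{s31}

Put $\bE=\pi^*\Lambda(T^*S)\,\widehat\otimes\,\Lambda(T^*X)\otimes F_p$. Extend $\nabla$ to
$\bE$ by making the $f^\alpha$ parallel, and let $R$ be its curvature. The
$\Lambda(T^*S)$-valued supertrace is still denoted by $\Trs$. Set
\[
\cc_i=\sqrt\hbar\,c_i,\qquad\hc_i=\sqrt\hbar\,\widehat c_i.
\]
Let $\sA$ be the algebra of sequences of sections of $\End(\bE)$ locally generated over
$\sB$ by $\cc_i,\hc_i,f^\alpha$. Let $\sI$ be the two-sided ideal generated by these odd
variables, and put $\sI^0=\sA$. Note that $\hbar=\hc_1^{\,2}\in\sI$. The curvature of
$\Lambda(T^*X)$ is quadratic in the $c_i,\widehat c_i$. So Lemma \ref{toep} gives
\begin{equation}\label{stable}
\nabla_U\sI^k\subset\sI^k,\qquad\hbar R(U,U')\in\sA.
\end{equation}

\begin{lemma}\label{alg}
If $a\in\sA$, then $\hbar^{n-m}\Trs[a]$ has an expansion in the powers $\hbar^j$,
$j\in\mathbb{N}$, in every $\sC^\ell$ norm. If $a\in\sI^k$, then
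$a=\cO(\hbar^{(k-\dim S)/2})$.
\end{lemma}

\begin{proof}
Since $-\cc_i^2=\hc_i^{\,2}=\hbar$, we can write $a$ as a combination of reduced monomials
in the $\cc_i,\hc_i$, with coefficients in $\Lambda(T^*S)\otimes\sB$. Only
$\cc_1\hc_1\cdots\cc_m\hc_m$ contributes to the supertrace, and it carries the factor
$\hbar^m$. Now apply Lemma \ref{toep}(d). For the second claim, a nonzero product of odd
variables contains at most $\dim S$ of the $f^\alpha$, and each remaining factor has norm
$\sqrt\hbar$.
\end{proof}

\subsection{The structure of the operator}\label{s32}

Put
\begin{equation}\label{LV}
\cL=-4\hbar^2\,\psi_{\sqrt p}\,B^2\,\psi_{\sqrt p}^{-1},\qquad
V=\tfrac14\sum_i\big(\hbar\omega(e_i)\big)^2\in\sB.
\end{equation}
The operator $V$ is self-adjoint, and $V=T_{|\widehat\vartheta|^2}+\cO(\hbar)$. Hence
$V\geqslant\bm{a}-\cO(\hbar)$ by \eqref{nondeg}. Let $\Delta$ be the nonnegative Bochner
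Laplacian along $X$.

\begin{prop}\label{structure}
There are $a_0,a_1,\dots,a_m\in\sI$ such that, locally,
\begin{equation}\label{Lform}
\cL=\hbar^2\Delta+V+\sum_{i=1}^ma_i\,\hbar\nabla_{e_i}+a_0.
\end{equation}
\end{prop}

\begin{proof}
Conjugation by $\psi_{\sqrt p}$ replaces $f^\alpha$ with $\hbar^{-1/2}f^\alpha$. By
\eqref{B}, we get $\cL=-\hbar^{-1}(-\hc_i\hbar\nabla_{e_i}+\Phi)^2$, where
\[
\Phi=\tfrac12\cc_i\,\hbar\omega(e_i)+f^\alpha\,\hbar\omega(f^H_\alpha)
+k_{\alpha ij}f^\alpha\cc_i\hc_j+k'_{\alpha\beta i}f^\alpha f^\beta\hc_i\in\sI.
\]
Writing $[\cdot,\cdot]_+$ for the anticommutator and expanding the square, we find
\[
\cL=\hbar^2\Delta-\tfrac12\hc_i\hc_j\,\hbar R(e_i,e_j)+\hc_i(\nabla_{e_i}\Phi)
+\hbar^{-1}[\hc_i,\Phi]_+\,\hbar\nabla_{e_i}-\hbar^{-1}\Phi^2.
\]
The second and third terms lie in $\sI$ by \eqref{stable}. The anticommutator of two odd
monomials in $\cc_i,\hc_i,f^\alpha$ is $\hbar$ times a combination of monomials with two
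fewer factors. So it lies in $\hbar\sI$, unless both monomials are the same $\cc_i$ or
the same $\hc_i$. In particular, $[\hc_i,\Phi]_+\in\hbar\sI$.

Next write $\Phi=\sum_l\theta_lT_l$, where $\theta_l$ is an odd monomial and $T_l$ is
either a function or of the form $\hbar\omega(U)$. Then
\[
2\Phi^2=\sum_{l,l'}\big([\theta_l,\theta_{l'}]_+T_lT_{l'}
-\theta_{l'}\theta_l[T_l,T_{l'}]\big).
\]
By Lemma \ref{toep}(b), every term is in $\hbar\sI$, except those with
$\theta_l=\theta_{l'}=\cc_i$. These add up to $-2\hbar V$.
\end{proof}

\subsection{The a priori estimate}\label{s33}

A kernel is a section $u(x,y)\in\mathrm{Hom}(\bE_y,\bE_x)$ over $M\times_SM$, and $\cL$
acts on it in the variable $x$. Choose finitely many vector fields $e$ that span $TX$ at
each point. The fields $(e,0)$, $(0,e)$ and $(f^H_\alpha,f^H_\alpha)$ span the tangent
bundle of $M\times_SM$; call them $U_1,U_2,\dots$. For a sequence $I$ of indices, write
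$(\hbar\nabla)^I=\hbar\nabla_{U_{I_1}}\hbar\nabla_{U_{I_2}}\cdots$. For $b\in S$, set
\[
\bm{u}=\big((\hbar\nabla)^Iu\big)_{|I|\leqslant\ell},\qquad
\|u\|_\ell=\sup_{X_b\times X_b}|\bm{u}|,
\]
where $|\cdot|$ is the Hilbert-Schmidt norm. The metric on $\Lambda(T^*S)$ is the one in
which the $f^\alpha$ are orthogonal, of a small length $\delta$ to be fixed in the next
proof. Put $\kappa=\bm{a}/2$.

\begin{prop}\label{max}
Fix $\ell\in\mathbb{N}$ and let $p$ be large. Let $u(t)$ be a kernel, smooth for $t>0$,
and put $v=(\pa_t+\cL)u$. Suppose that, as $t\to0$, $\|u(t)\|_\ell$ tends to $0$ and
$\|v(t)\|_\ell$ stays bounded. Then
\begin{equation}\label{apriori}
\|u(t)\|_\ell\leqslant\int_0^te^{-\kappa(t-s)}\|v(s)\|_\ell\,ds\qquad(t>0).
\end{equation}
Moreover, $\mathrm{Re}\,\cL\geqslant\kappa$ on $L^2(X,\bE)$, and $H^\bullet(X,F_p)=0$.
\end{prop}

\begin{proof}
Consider the operators of order at most $2$ in the $\hbar\nabla_{(e,0)}$ with
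coefficients in $\sA$. The commutator of $\hbar\nabla_{U_l}$ with such an operator is
$\hbar$ times another one. This follows from \eqref{stable}, since $[U_l,(e,0)]$ is
tangent to the first factor $X$. Hence $[(\hbar\nabla)^I,\cL]$ is $\hbar$ times a sum of
such operators composed with $(\hbar\nabla)^{I'}$, $|I'|<|I|$.

The coefficients $a_i\in\sI$ of \eqref{Lform} have norm at most $C(\delta+\sqrt\hbar)$,
with $C$ independent of $\delta\leqslant1$. Let $\nabla^X$ be the derivative in $x$ along
the fibre. It follows that
\[
\big|(\pa_t+\hbar^2\Delta+V)\bm{u}-\bm{v}\big|
\leqslant\epsilon\big(|\bm{u}|+|\hbar\nabla^X\bm{u}|\big),\qquad
\epsilon=C\delta+C_{\ell,\delta}\sqrt\hbar.
\]
We fix $\delta$ so small, independently of $\ell$, that
$V-\epsilon-\epsilon^2/4\geqslant\kappa$ for $p$ large. As $\nabla$ is unitary,
\begin{equation}\label{bochner}
\tfrac12(\pa_t+\hbar^2\Delta)|\bm{u}|^2
=\mathrm{Re}\big\langle(\pa_t+\hbar^2\Delta)\bm{u},\bm{u}\big\rangle
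-|\hbar\nabla^X\bm{u}|^2
\leqslant|\bm{v}||\bm{u}|-\kappa|\bm{u}|^2.
\end{equation}
Let $g(t)$ be the right side of \eqref{apriori} plus a constant $\eta>0$, so that
$g'=\|v\|_\ell-\kappa g+\kappa\eta$. Suppose that $|\bm{u}|$ reaches $g$ somewhere on
$X_b\times X_b$. At the first time and at a point where it does, we have
$\Delta|\bm{u}|^2\geqslant0$ and $\frac12\pa_t|\bm{u}|^2\geqslant gg'$. Then
\eqref{bochner} gives $g'\leqslant\|v\|_\ell-\kappa g$, a contradiction. Letting
$\eta\to0$ proves \eqref{apriori}.

The same bounds on $V$ and the $a_i$, with an integration by parts, give
$\mathrm{Re}\,\cL\geqslant\kappa$. The component of $\cL$ of degree $0$ on $S$ is
$\hbar^2(d_X+d_X^*)^2$. So the cohomology vanishes by Hodge theory.
\end{proof}

The last assertion is the spectral gap of \cite[Theorem 4.4 and \S\,9.10]{BMZ}.

\section{The asymptotics of the heat kernel}\label{S4}

In \S\,\ref{s41} we expand $\cL$ near the diagonal. In \S\,\ref{s42} we solve the
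resulting equation up to a small error, and in \S\,\ref{s43} we compare the solution
with the heat kernel.

\subsection{Taylor expansion of $\cL$}\label{s41}

Fix $\varepsilon>0$ smaller than the injectivity radii of the fibres. For $y\in M$ and
$Z\in T_yX\cong\mathbb{R}^m$ with $|Z|\leqslant\varepsilon$, put $x=\exp_y(Z)$. Let
$\tau\colon\bE_y\to\bE_x$ be the parallel transport along the geodesic. We use the
variable $w=Z/\hbar$, and we write $\Delta_w=-\sum_i\pa_{w_i}^2$. Call a sequence $\rho$
of sections over $\{|Z|\leqslant\varepsilon\}$ \emph{tame} if
$(\hbar\nabla)^I\rho=\cO(1)$ for every $I$. Here $\End(\bE_y)$ carries the connection
pulled back by $y$.

\begin{lemma}\label{taylor}
The transport $\tau$ is tame. For every $J\geqslant1$,
\begin{equation}\label{Ltaylor}
\tau^{-1}\cL\,\tau=\Delta_w+V(y)+\cP_J
+\hbar^J\sum_{|\alpha|\leqslant2,\ |\beta|=J}\rho_{\alpha\beta}\,w^\beta\pa_w^\alpha,
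\end{equation}
where the $\rho_{\alpha\beta}$ are tame, and $\cP_J$ is a finite sum of terms
$a(y)w^\beta\pa_w^\alpha$ with $a\in\sI$ and $|\alpha|-|\beta|\leqslant1$. The
coefficients of $\cP_{J+1}-\cP_J$ lie in $\hbar^J\sA$.
\end{lemma}

\begin{proof}
Put $x_s=\exp_y(sZ)$ and $\tau_s=\tau(y,sZ)$. For a vector $U$ at $(y,Z)$, let $U_s$ be
its image under $(y,Z)\mapsto x_s$. Differentiating $\nabla_{\pa_s}\tau_s=0$ gives
\begin{equation}\label{variation}
\tau^{-1}\hbar\nabla_U\tau=\int_0^1\tau_s^{-1}\,\hbar R(\dot x_s,U_s)\,\tau_s\,ds.
\end{equation}
Now $\tau$ is unitary, and by \eqref{stable} all covariant derivatives of $\hbar R$ are
bounded. So $\tau$ and $\tau^{-1}$ are tame, by induction on the number of derivatives.

Let $\sS$ be the set of sequences of sections of $\End(\bE_y)$ which, for every $J$, can
be written as
\[
\sum_{|\beta|<J}a_\beta(y)Z^\beta+\sum_{|\beta|=J}\rho_\beta(y,Z)Z^\beta,\qquad
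a_\beta\in\sA,\quad\rho_\beta\text{ tame}.
\]
This is an algebra. It contains the smooth functions and is stable under
$\pa_{w_i}=\hbar\pa_{Z_i}$. It also contains $\tau^{-1}a(x)\tau$ for $a\in\sA$. To see
this, apply Taylor's formula with integral remainder to
$s\mapsto\tau_s^{-1}a(x_s)\tau_s$. The $j$-th derivative of this map is
$\tau_s^{-1}(\nabla^ja)(\dot x_s,\dots,\dot x_s)\tau_s$, and the components of
$\nabla^ja$ lie in $\sA$.

By \eqref{variation}, it follows that
$\tau^{-1}\circ\hbar\nabla_{\pa_{Z_i}}\circ\tau=\pa_{w_i}+\Gamma_i$, where
$\Gamma_i\in\sS$ vanishes at $Z=0$. Substituting in \eqref{Lform}, we see that
$\tau^{-1}\cL\tau$ is an operator of order $2$ in $\pa_w$ with coefficients in $\sS$. At
$Z=0$ it equals $\Delta_w+V(y)$ plus an operator of order at most $1$ with coefficients in
$\sI$. Finally, expand the coefficients to order $J$, and use
$Z^\beta=\hbar^{|\beta|}w^\beta$ and $\hbar\in\sI$.
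\end{proof}

\subsection{The parametrix}\label{s42}

Choose a positively oriented circle $\mathcal{C}\subset\{\mathrm{Re}\,\mu>\kappa\}$ that
surrounds the interval $[\bm{a},\sup|\widehat\vartheta|^2]$. For $p$ large it surrounds
the spectrum of $V$. By Lemma \ref{toep}(c), the resolvent $r=(\mu-V)^{-1}$ belongs to
$\sB$ over $M\times\mathcal{C}$. For $d\geqslant0$, consider a product with $d+1$
resolvents and its Cauchy integral,
\begin{equation}\label{word}
\Pi=a_0\,r\,a_1\,r\cdots r\,a_{d+1},\qquad
\phi_\Pi(t)=\frac1{2\pi\ii}\int_{\mathcal{C}}e^{-t\mu}\,\Pi\,d\mu,
\end{equation}
where the $a_l\in\sI^{k_l}$ are independent of $\mu$. Let
$q_t(w)=(4\pi t)^{-m/2}e^{-|w|^2/4t}$.

\begin{defi}
For $j\in\mathbb{Z}$ and $k\in\mathbb{N}$, let $\sG^j_k$ be the space of finite sums of
functions $\phi_\Pi(t,y)\,\pa_w^\alpha q_t(w)$ with $2d-|\alpha|\geqslant j$ and
$\sum_lk_l\geqslant k$.
\end{defi}

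These spaces decrease as $j$ or $k$ increases. The function $K^{(0)}=e^{-tV}q_t$ lies in
$\sG^0_0$. The $\pa^\alpha_wq_t$ are linearly independent, so we may define
\[
\mathsf{G}\big(\phi\,\pa^\alpha_wq_t\big)
=\Big(\int_0^te^{-(t-s)V}\phi(s)\,ds\Big)\pa_w^\alpha q_t.
\]
Since $(\pa_t+\Delta_w)q_t=0$, we have $(\pa_t+\Delta_w+V)\mathsf{G}=1$.

\begin{lemma}\label{classes}
The space $\sG^j_k$ is stable under covariant differentiation in $y$, and
\begin{equation}\label{rules}
\pa_{w_i}\sG^j_k\subset\sG^{j-1}_k,\qquad w_i\sG^j_k\subset\sG^{j+1}_k,\qquad
\mathsf{G}\sG^j_k\subset\sG^{j+2}_k.
\end{equation}
If $g\in\sG^j_k$, then for all $t>0$,
\begin{equation}\label{size}
\sup_w\|g\|+t^{-m/2}\int_{\mathbb{R}^m}\|g\|\,dw
\leqslant C\hbar^{(k-\dim S)/2}\,t^{(j-m)/2}e^{-\kappa t}.
\end{equation}
\end{lemma}

\begin{proof}
Stability follows from \eqref{stable} and $\nabla r=r(\nabla V)r$. The first inclusion is
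clear. For the second, use
\[
w_i\,\pa^\alpha q_t=-2t\,\pa_i\pa^\alpha q_t-\alpha_i\,\pa^{\alpha-1_i}q_t,\qquad
t\phi_\Pi=\phi_{\pa_\mu\Pi},\qquad\pa_\mu r=-r^2,
\]
where $1_i$ is the $i$-th unit multi-index.

The product $\Pi$ is holomorphic outside $\mathcal{C}$ and is $\cO(|\mu|^{-d-1})$ at
infinity. Hence the derivatives of $\phi_\Pi$ of order less than $d$ vanish at $t=0$. In
particular, $\phi=-\phi_{r\Pi}$ satisfies $\phi(0)=0$, and clearly
$\phi'+V\phi=\phi_\Pi$. So $\mathsf{G}$ replaces $\Pi$ with $-r\Pi$, which gives the third
inclusion.

By Lemma \ref{alg}, $\phi_\Pi$ and its $t$-derivatives are
$\cO(\hbar^{(k-\dim S)/2}e^{-\kappa't})$, where
$\kappa'=\min_{\mathcal{C}}\mathrm{Re}\,\mu>\kappa$. For $t\leqslant1$, the vanishing at
$t=0$ gives $\phi_\Pi=\cO(\hbar^{(k-\dim S)/2}t^d)$. As
$|\pa^\alpha q_t|\leqslant Ct^{-|\alpha|/2}q_{2t}$, we obtain \eqref{size}.
\end{proof}

By Lemma \ref{taylor} and \eqref{rules}, $\cP_J$ maps $\sG^j_k$ to $\sG^{j-1}_{k+1}$. Set
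\begin{equation}\label{KJ}
K_J=\sum_{j=0}^{J-1}(-\mathsf{G}\cP_J)^jK^{(0)}.
\end{equation}
This function of $(t,y,w)$ does not depend on the orthonormal frame of $T_yX$. Its $j$-th
term lies in $\sG^j_j$, and
\begin{equation}\label{stab}
K_{J+1}-K_J\in\sG^0_J.
\end{equation}
The sum telescopes to give
\begin{equation}\label{telescope}
(\pa_t+\Delta_w+V+\cP_J)K_J=\cP_J(-\mathsf{G}\cP_J)^{J-1}K^{(0)}\in\sG^{J-2}_J.
\end{equation}

\subsection{Comparison with the heat kernel}\label{s43}

Let $e^{-t\cL}(x,y)$ be the heat kernel with respect to the Riemannian density $dv_X$.

\begin{theo}\label{heat}
Let $k\geqslant1$ and $\ell\geqslant0$. If $J$ is large enough, there is $C>0$ such that,
for $p$ large and all $t>0$,
\begin{equation}\label{heatest}
\big\|e^{-t\cL}(y,y)-\hbar^{-m}K_J(t,y,0)\big\|_{\sC^\ell}
\leqslant C(\hbar t)^ke^{-\kappa t},
\end{equation}
where the $\sC^\ell$ norm in $y\in M$ is defined by $\nabla$.
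\end{theo}

\begin{proof}
Let $\chi(|Z|)$ be a smooth cutoff, equal to $1$ near $0$ and supported in
$|Z|<\varepsilon$. Put
\[
\mathcal{K}(t,x,y)=\hbar^{-m}\chi\,\tau\,K_J(t,y,Z/\hbar),\qquad
v=(\pa_t+\cL)\mathcal{K}.
\]
The coefficients of $[\tau^{-1}\cL\tau,\chi]$ are tame and vanish near $Z=0$. So this
commutator has the same form as the last term of \eqref{Ltaylor}. By \eqref{Ltaylor},
\eqref{rules} and \eqref{telescope}, $v$ is locally in $y$ a finite sum of terms
$\hbar^{-m}\tau\rho\,g$. Here $\rho$ is tame and supported in $|Z|<\varepsilon$, and
$g\in\sG_J^{J-2}$.

Each derivative $\hbar\nabla_{U_l}$ is a combination of $\pa_w$ and $\hbar\nabla_y$ with
smooth coefficients. Passing to the Hilbert-Schmidt norm costs a factor $\cO(p^{n/2})$. So
Lemma \ref{classes} gives, for every $j\leqslant J-2-\ell$,
\[
\|v(t)\|_\ell\leqslant C\hbar^{(J-\dim S-n)/2-m}\,t^{(j-m)/2}e^{-\kappa t}.
\]
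Therefore, once $J$ is large,
\begin{equation}\label{error}
\|v(t)\|_\ell\leqslant C\hbar^{k+\ell}t^{k-1}e^{-\kappa t}.
\end{equation}

Fix $p$ for the moment. We have $K_J-K^{(0)}\in\sG^1_0$. So the $L^1$ bound in
\eqref{size} shows that $\mathcal{K}(t,\cdot,y)$ tends to $\delta_y\,\mathrm{Id}$ as
$t\to0$. By Duhamel's formula, the kernel $u=\mathcal{K}-e^{-t\cL}$, which is smooth for
$t>0$, equals $\int_0^te^{-(t-s)\cL}v(s)\,ds$. Now $\cL$ is a smooth family of
generalized Laplacians. Hence, for some $\ell'$ depending on $\ell$, the operators
$e^{-t\cL}$ with $t\leqslant1$ are uniformly bounded from $\sC^{\ell'}$ kernels to
$\sC^\ell$ kernels \cite[Chapter 2]{BGV}. We take $J$ so large that \eqref{error} holds
for $\ell'$ as well. Then $\|u(t)\|_\ell\to0$ as $t\to0$.

Proposition \ref{max} and \eqref{error} now give
$\|u(t)\|_\ell\leqslant C\hbar^{k+\ell}t^ke^{-\kappa t}$, with $C$ independent of $p$.
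Restricting to the diagonal, we get \eqref{heatest}.
\end{proof}

\section{The full asymptotics of the analytic torsion forms}\label{S5}

In \S\,\ref{s51} we express $\mathcal{T}_p$ through a Mellin transform. In \S\,\ref{s52}
we construct the forms $W_i$ and prove Theorem \ref{main}. In \S\,\ref{s53} we compute
the differential of $\int_XW_i$.

\subsection{A Mellin transform}\label{s51}

Put $\nu=\frac\hbar2(\mathsf{N}-\frac m2)=\frac14\cc_i\hc_i\in\sA$, and set
\begin{equation}
\Theta_p(t)=\hbar^n\,\Trs\big[\nu e^{-t\cL}\big],\qquad
\zeta_p(s)=\int_0^\infty t^{s-1}\Theta_p(t)\,dt.
\end{equation}
For fixed $p$, we have $\Theta_p(t)=\cO(t^{-m/2})$ as $t\to0$. Since
$\mathrm{Re}\,\cL\geqslant\kappa$, both $\Theta_p$ and $\Theta_p'$ decay exponentially as
$t\to\infty$. So $\zeta_p(s)$ is defined for $\mathrm{Re}\,s$ large. We denote the
component of degree $2j$ on $S$ by a superscript $[2j]$.

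\begin{lemma}\label{mellin}
The function $\zeta_p^{[2j]}$ extends meromorphically to $\mathrm{Re}\,s>-j-\frac12$. It
is regular at $s=-j$, and
\begin{equation}\label{Tzeta}
\big(p^{-n-1}\psi_{1/\sqrt p}\,\mathcal{T}_p\big)^{[2j]}
=-\frac{2j+1}{(8\pi\ii)^j}\,\zeta_p^{[2j]}(-j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hwedge} and \eqref{LV},
\[
\hbar^{n+1+j}\,h^{\wedge[2j]}_{4\hbar^2t}
=(8\pi\ii)^{-j}\,t^{-j}(1+2t\pa_t)\Theta_p^{[2j]}(t).
\]
For $\mathrm{Re}\,s$ large, an integration by parts gives
\[
\hbar^{n+1+j}\int_0^\infty t^{s-1}h^{\wedge[2j]}_{4\hbar^2t}\,dt
=(8\pi\ii)^{-j}(1+2j-2s)\,\zeta_p^{[2j]}(s-j).
\]
By Proposition \ref{max}, $F_p$ is fibrewise acyclic, so \eqref{torsion} applies. It shows
that the left side is holomorphic for $\mathrm{Re}\,s>-\frac12$ and equals
$-\hbar^{n+1+j}\mathcal{T}_p^{[2j]}$ at $s=0$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{s52}

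The value $\pa^\alpha q_t(0)$ is a constant times $t^{-(m+|\alpha|)/2}$. Hence
$K_J(t,y,0)$ is a finite sum of terms $t^{-l/2}\phi_\Pi(t)$ with $l\in\mathbb{N}$. The
Mellin transform of such a term is
\begin{equation}\label{explicit}
\int_0^\infty t^{s-1-l/2}\phi_\Pi(t)\,dt
=\frac1{2\pi\ii}\int_{\mathcal{C}}\Gamma(s-l/2)\,\mu^{l/2-s}\,\Pi\,d\mu,
\end{equation}
which is meromorphic on $\mathbb{C}$. Let $\mathsf{Z}_{J,j}(y)$ be the constant term, in
the Laurent expansion at $s=-j$, of the Mellin transform of $\nu K_J(t,y,0)$. The constant
term of $\Gamma(s-l/2)\mu^{l/2-s}$ is a smooth function of $\mu\in\mathcal{C}$,
independent of $p$. Therefore $\mathsf{Z}_{J,j}\in\sA$. By Lemma \ref{alg}, there is an
expansion
\begin{equation}\label{sigma}
\hbar^{n-m}\,\Trs[\mathsf{Z}_{J,j}]^{[2j]}\sim\sum_{i\geqslant0}\hbar^i\sigma_{i,j},
\qquad\sigma_{i,j}\in\sC^\infty\big(M,\pi^*\Lambda^{2j}(T^*S)\big),
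\end{equation}
in every $\sC^\ell$ norm.

By \eqref{stab} and Lemma \ref{alg},
$\mathsf{Z}_{J+1,j}-\mathsf{Z}_{J,j}=\cO(\hbar^{(J-\dim S)/2})$. So $\sigma_{i,j}$ is
independent of $J$ for $J>2(i+m)+\dim S$. With $J$ in this range, define
\begin{equation}\label{W}
W_i=-\sum_{0\leqslant2j\leqslant\dim S}\frac{2j+1}{(8\pi\ii)^j}\,\sigma_{i,j}\wedge dv_X
\in\Omega^\bullet(M,o(TX)),
\end{equation}
where $dv_X$ is regarded as a twisted $m$-form on $M$ by means of $T^HM$.

These forms are locally computable. Indeed, $\mathsf{Z}_{J,j}(y)$ is a contour integral
of a universal noncommutative polynomial. Its variables are $\hbar$, the odd generators,
the resolvent $r$, and covariant derivatives at $y$ of $\hbar\omega$, $\hbar\omega^2$,
$R^{TX}$, $k$ and $k'$. By Section \ref{S2}, the symbols of these operators and the
coefficients of their traces are given by local formulas along $q^{-1}(y)$.

Now fix $\ell$ and an integer $k>\dim S$, and take $J$ large. By Theorem \ref{heat} and
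$\operatorname{rk}F_p=\cO(p^n)$,
\[
\Theta_p(t)=\int_X\hbar^{n-m}\,\Trs\big[\nu K_J(t,y,0)\big]\,dv_X(y)+E_p(t),\qquad
|E_p(t)|_{\sC^\ell}\leqslant C(\hbar t)^ke^{-\kappa t}.
\]
The Mellin transform of $E_p$ is holomorphic for $\mathrm{Re}\,s>-k$. At $s=-j$, it is
$\cO(\hbar^k)$ in the $\sC^\ell$ norm. Taking constant terms at $s=-j$ and using
\eqref{sigma}, we obtain
\[
\zeta^{[2j]}_p(-j)=\sum_{i<k}\hbar^i\int_X\sigma_{i,j}\,dv_X+\cO(\hbar^k)
\]
in the $\sC^\ell$ norm. Since $k$ can be arbitrarily large, \eqref{Tzeta} and \eqref{W}
give \eqref{expansion}. This completes the proof.\qed

\subsection{The transgression formula}\label{s53}

By Lemma \ref{toep}(b) and (d), there are forms $\gamma_i$ on $M$ such that, in every
$\sC^\ell$ norm,
\begin{equation}\label{gamma}
(2\pi\ii)^{1/2}\varphi\,\hbar^n\,
\Tr\Big[\frac{\hbar\omega}2\exp\Big(\frac{\hbar\omega^2}4\Big)\Big]
\sim\sum_{i\geqslant0}\hbar^i\gamma_i.
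\end{equation}

\begin{coro}\label{trans}
Let $e(TX,\nabla^{TX})$ be the Euler form. For every $i\in\mathbb{N}$,
\[
d\int_XW_i=\int_Xe(TX,\nabla^{TX})\,\gamma_i.
\]
\end{coro}

\begin{proof}
Since $F_p$ is fibrewise acyclic, \cite[Theorem 3.23]{BL} states that
\[
d\mathcal{T}_p=\int_Xe(TX,\nabla^{TX})\,(2\pi\ii)^{1/2}\varphi\,
\Tr\big[\tfrac\omega2e^{\omega^2/4}\big].
\]
Thus $d(p^{-n-1}\psi_{1/\sqrt p}\mathcal{T}_p)$ is the fibre integral of the Euler form
times the left side of \eqref{gamma}. Compare coefficients with \eqref{expansion} for
$\ell=1$.
\end{proof}

\end{document}
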